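# Convergence of Variational Quantum Simulation: Polynomial-Size Circuits for Colloidal Transport

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove a priori accuracy guarantees for variational quantum simulation of partial differential equations with the full circular ansatz. On a register of dimension $d$, we show that $\ell d\,\mathrm{polylog}(\ell d)$ uniformly random initial angles suffice for McLachlan's equations to follow every real trajectory of length at most $\ell$ exactly. The metric has condition number at most 4 on its range throughout, and the dependence on $d$ is optimal up to logarithms. We apply this to the Smoluchowski and Einstein-Smoluchowski equations with the singular Derjaguin-Landau-Verwey-Overbeek (DLVO) potential on $2^n$ grid points. A logarithmically small ansatz followed by a fixed decoder attains trace and norm errors $\varepsilon$ with $\tilde O(n^2(n+\log\frac1\varepsilon))$ parameters. Earlier simulations of these equations used more parameters than grid points and had no error guarantee.

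## 1 Introduction

A function on $2^n$ grid points fits in the amplitudes of $n$ qubits, which makes partial differential equations (PDEs) a natural target for quantum algorithms. Variational quantum simulation (VQS) stores the solution in a parameterized circuit and moves the parameters according to McLachlan's principle [1, 2]. It has been applied to stochastic differential equations [3] and to the Feynman-Kac formula [4].

Leong, Koh, Ewe and Kong [5] applied VQS to colloidal transport. In tests on four and five qubits, the *full circular ansatz* was the most accurate of four real-amplitude designs. They also found that asymmetric boundary conditions called for over-parameterization, with 24 to 32 parameters on 16 grid points. This leaves two questions. Does any depth guarantee an accurate simulation? Must the number of parameters exceed the number of grid points?

Existing theory does not settle either question. The error bounds of Zoufal, Sutter and Woerner [6] are evaluated a posteriori. Rank criteria for over-parameterization [7, 8] concern generic parameters and do not keep a trajectory away from singular points. You, Chakrabarti and Wu [9] prove convergence of eigensolvers with a number of parameters polynomial in the dimension, for circuits interleaved with Haar-random unitaries. Wiedmann et al. [10] prove a convergence criterion under local surjectivity and construct special parameterizations that satisfy it. Picozzi's tree ansatz [11] has an explicit diagonal metric, but it uses one parameter per amplitude and its metric degenerates where amplitudes vanish. Fourier and block-wise ansätze [12, 13] reduce the parameter count for suitably regular functions. The ability to represent a solution does not, however, show that VQS will follow it.

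In this study, we answer both questions. Theorem 1 shows that the randomly initialized full circular ansatz follows all trajectories of a given length exactly, with a nearly minimal number of parameters. Theorem 2 shows that, with a fixed decoder appended, the colloidal problems of [5] need a number of parameters only polylogarithmic in the grid size and the accuracy. To our knowledge, these are the first a priori guarantees for VQS with this ansatz.

Keeping the parameters near a good random starting point is the strategy of lazy training [14, 9]. The decoder combines graded piecewise-polynomial approximation, as used for quantized tensor trains [15, 16], with sequential state generation [17]. Other tools are credited where they are used.

## 2 Variational Quantum Simulation

### 2.1 Evolution equation

After discretization on $N=2^n$ points, a linear evolution equation reads

$$\dot u=\mathcal Hu+f,\qquad u(t)\in\mathbb R^N. \tag{1}$$

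We use the trial state $\tilde u=\theta_0Q\psi(\theta)$. Here $\theta_0>0$ is a normalization parameter, $\psi(\theta)$ is a real state of $k\ge3$ qubits, $d=2^k$, and the *decoder* $Q:\mathbb R^d\to\mathbb R^N$ is a fixed isometry. The setting of [5] is $k=n$ and $Q=I$.

Let $J=\partial\psi/\partial\theta$. McLachlan's principle minimizes $\|\dot{\tilde u}-\mathcal H\tilde u-f\|$. Since $J^T\psi=0$, this is a linear system with matrix $\mathrm{diag}(1,\theta_0^2J^TJ)$. Its least-squares solution of minimum norm is

$$\dot\theta_0=\langle\psi,g\rangle,\qquad \dot\theta=\theta_0^{-1}J^+g,\qquad g=Q^T(\mathcal H\tilde u+f), \tag{2}$$

where $J^+$ is the Moore-Penrose inverse. We compare (2) with the Galerkin equation

$$\dot v=Q^T\mathcal HQv+Q^Tf,\qquad v(0)=Q^Tu(0). \tag{3}$$

As in [5], the trace error $\varepsilon_{\rm tr}$ is the sine of the angle between $\tilde u$ and $u$, and the norm error is $\varepsilon_{\rm norm}=|1-\theta_0/\|u\||$. Both are at most $\|\tilde u-u\|/\|u\|$.

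### 2.2 Ansatz selection

We use real Pauli matrices and write $Y=XZ=-i\sigma_Y$, so that $R_Y(\theta)=e^{\theta Y/2}$. Let $R(\theta^l)$ apply one such rotation to each qubit. Let $C$ apply CNOT gates $1\to2,\ 2\to3,\dots,\ k\to1$ in this order. The full circular ansatz is

$$\psi(\theta)=CR(\theta^{n_l})\cdots CR(\theta^1)|0\rangle ,$$

with $n_l$ layers and $n_p=kn_l$ parameters. *Random angles* are independent and uniform on $[0,4\pi)$.

**Theorem 1.** *There is an absolute constant $c$ with the following property. Let $\ell\ge1$ and*

$$n_l\ge c\,\ell\,d\,k^3\log^2n_p , \tag{4}$$

*and let $\theta^*$ be random angles. With probability at least $1-1/n_p$, the following holds simultaneously for all piecewise $C^1$ curves $\gamma$ on the unit sphere of $\mathbb R^d$ that start at $\psi(\theta^*)$ and have length at most $\ell$.*

*The solution of $\dot\theta=J(\theta)^+\dot\gamma$, $\theta(0)=\theta^*$, exists along the whole curve and satisfies $\psi(\theta(t))=\gamma(t)$. In a neighbourhood of this solution, $J^TJ$ has exactly $d-1$ nonzero eigenvalues. They lie in $[\mu/2,2\mu]$, where $\mu=n_p/(4(d-1))$.*

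Condition (4) can be met with $n_p=O(\ell dk^4\log^2(\ell d))$. Conversely, curves of length $\pi$ reach the whole sphere, so by Sard's theorem any smooth ansatz with this property needs at least $d-1$ parameters.

The proof uses one property of a circuit. To a rotation on qubit $i$, associate the *generator* $G=W^TY_iW$, where $W$ is the product of the preceding layers. Generators are antisymmetric and orthogonal. A circuit with generators $G_1,\dots,G_q$ is *$\eta$-balanced* if, for all orthonormal pairs $\chi,\psi\in\mathbb R^d$,

$$(1-\eta)K\le\Big(\sum_{j=1}^q\langle\chi,G_j\psi\rangle^2\Big)^{1/2}\le(1+\eta)K,\qquad K^2=\frac q{d-1}. \tag{5}$$

**Lemma 1.** *There is an absolute constant $c'$ such that, for $0<\delta\le1/2$, a circuit of $h\ge c'dk^3\log(h/\delta)$ layers with random angles is $0.1$-balanced with probability at least $1-\delta$.*

**Lemma 2.** *A $0.1$-balanced circuit remains $0.2$-balanced when its angles change by a vector of Euclidean norm at most $1/(30K\lceil\log_2q\rceil)$.*

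Both lemmas are proved in Appendix B, using the mixing estimate of Appendix A.

*Proof of Theorem 1.* Put $\Lambda=\lceil\log_2n_p\rceil$. Divide the layers into $B=\lceil500\ell\Lambda\rceil$ consecutive blocks whose lengths differ by at most one. Their constants in (5) satisfy $\sum_bK_b^2=4\mu$ and $K_b^2\le8\mu/B$.

By (4) and Lemma 1 with $\delta=n_p^{-2}$, all blocks are $0.1$-balanced at $\theta^*$ with probability at least $1-1/n_p$. By Lemma 2, they are then $0.2$-balanced throughout

$$\mathcal O=\{\theta:\ K_b\|\theta_b-\theta_b^*\|<1/(30\Lambda)\text{ for all }b\},$$

where $\theta_b$ collects the angles of block $b$.

Let $\theta\in\mathcal O$, and let $\chi\perp\psi(\theta)$ be a unit vector. Propagating $\chi$ and $\psi(\theta)$ back to the input of block $b$ gives an orthonormal pair $\chi',\psi'$. For each rotation $j$ in that block,

$$2\langle\chi,\partial_j\psi\rangle=\langle\chi',G_j\psi'\rangle .$$

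The columns $J_b$ of the block therefore satisfy $0.4K_b\le\|J_b^T\chi\|\le0.6K_b$. Summing the squares shows that $JJ^T$ has spectrum in $[0.64\mu,1.44\mu]$ on $\psi^\perp$. It vanishes on $\psi$, so $J$ has constant rank and $J^+$ is smooth on $\mathcal O$.

While the solution remains in $\mathcal O$, the formula $J^+=J^T(JJ^T)^+$ gives $\|\dot\theta_b\|\le K_b\|\dot\gamma\|/\mu$. Hence

$$K_b\|\theta_b(t)-\theta_b^*\|\le\frac{K_b^2\ell}{\mu}\le\frac{8\ell}B<\frac1{60\Lambda}.$$

The solution stays in a compact subset of $\mathcal O$, so it exists along the whole curve. Finally, $\psi(\theta(t))$ and $\gamma(t)$ both solve $\dot y=(I-yy^T)\dot\gamma$ with the same initial value, and so they coincide. ∎

### 2.3 Initialization

Theorem 1 also provides the initial parameters. Let $w=v(0)/\|v(0)\|$. Starting from $\theta^*$, follow a great circle from $\psi(\theta^*)$ to $w$, which has length at most $\pi$. Along this arc,

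$$\dot\theta=J^+w\big/\sqrt{1-\langle w,\psi\rangle^2},$$

so only overlaps of the kind used for a source term are needed. Then set $\theta_0=\|v(0)\|$ and run (2).

**Corollary 1.** *Suppose that $v$ does not vanish on $[0,T]$ and that $v/\|v\|$ has length at most $\ell-\pi$. On the event of Theorem 1, this procedure gives $\tilde u(t)=Qv(t)$ for all $t\in[0,T]$, with the stated bounds on $J^TJ$. If $Q=I$, the trace and norm errors are zero.*

*Proof.* Apply Theorem 1 to the arc followed by $\gamma=v/\|v\|$, and put $\theta_0=\|v\|$. Then $\dot\theta_0=\langle\psi,\dot v\rangle$. Also $\dot\theta=\theta_0^{-1}J^+\dot v$, because $J^+\psi=0$. These are equations (2). Their solution is unique because the right-hand side is smooth on $\mathcal O$. ∎

The choice of starting point matters. In [5], impulses are encoded by angles in $\{0,\pi\}$. At such points, additional depth need not remove the singularity of the metric.

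**Proposition 1.** *Let $o_k$ be the order of $\alpha$ in the ring $\mathbb F_2[\alpha]/(\alpha^k+\alpha+1)$. If all angles lie in $\{0,\pi\}$, then $\operatorname{rank}J=\min(n_p,o_k)$. In particular, the rank is less than $k^2$ at every depth when $k=2^a$ or $k=2^a+1$.*

*Proof.* On bit strings, $C^{-1}e_i=e_i+e_{i+1}$ for $i<k$, and $C^{-1}e_k=e_k+e_1+e_2$. Identifying $e_i$ with $\alpha^{i-1}$ makes $C^{-1}$ multiplication by $1+\alpha=\alpha^k$.

If the output is $\pm|x\rangle$, the columns of $J$ are $\pm\frac12|x+C^je_i\rangle$ for $1\le j\le n_l$ and $1\le i\le k$. The strings $C^je_i=\alpha^{i-1-kj}$ run through $n_p$ consecutive powers of $\alpha$, which gives the rank.

If $k=2^a$, then $\alpha^{k^2}=1+\alpha^k=\alpha$. If $k=2^a+1$, then $\alpha^{k(k-1)}=1+\alpha^{k-1}=\alpha^{-1}$. These two periods are known [18]. ∎

### 2.4 Circuit complexity

The depth in Theorem 1 depends on the length of the normalized trajectory. For parabolic equations, this length grows only logarithmically with the stiffness.

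**Lemma 3.** *Let $\mathcal H$ be symmetric with spectrum in $[\Phi-\Omega,\Phi]$, and let $f=0$. If $\|u(T)\|\ge\omega e^{\Phi T}\|u(0)\|>0$ with $\omega>0$, then the length $\ell_T$ of $\gamma=u/\|u\|$ on $[0,T]$ satisfies*

$$\ell_T^2\le\tfrac12\big(1+\log\tfrac1\omega\big)\log(1+\Omega T).$$

*Proof.* Put $L=\Phi-\mathcal H$ and $E=\langle\gamma,L\gamma\rangle\in[0,\Omega]$. Then $\dot\gamma=-(L-E)\gamma$ and $\dot E=-2\|\dot\gamma\|^2$. Since $\frac{d}{dt}\log\|u\|=\Phi-E$, we have $\int_0^TE\,dt\le\log\frac1\omega$. Integration by parts gives

$$\int_0^T(t+\Omega^{-1})\|\dot\gamma\|^2dt\le\tfrac12\big(1+\log\tfrac1\omega\big).$$

Apply the Cauchy-Schwarz inequality with $\int_0^T(t+\Omega^{-1})^{-1}dt=\log(1+\Omega T)$. ∎

Thus, whenever $\Omega T$ and $1/\omega$ are $2^{O(n)}$, the circuit of [5] is exact with $O(2^nn^6)$ layers, with high probability. This holds for any potential and any boundary conditions that leave $\mathcal H$ symmetric.

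Along the trajectory, an eigenvalue cutoff below $\mu/2$ has no effect on the inversion of $J^TJ$. The vector field is smooth nearby, so a Runge-Kutta method of order $r$ adds an error $O(\Delta t^r)$ as $\Delta t\to0$, with a constant that may depend on $n$.

## 3 Colloidal Transport

### 3.1 Smoluchowski and Einstein-Smoluchowski equations

A particle at separation $x\in(0,1]$ from a wall has DLVO energy $U(x)=Z_0e^{-\kappa x}-A_0/x$. Writing its probability density or concentration as $e^{-U/2}u$ gives [5]

$$\partial_tu=\partial_x^2u+\varphi u,\qquad\varphi=\tfrac12U''-\tfrac14(U')^2 .$$

On the grid $x_j=j/N$, $1\le j\le N$, with $n\ge3$, this becomes (1) with

$$\mathcal H=\Delta+\mathrm{diag}\,\varphi(x_j),\qquad(\Delta u)_j=N^2(u_{j+1}-2u_j+u_{j-1}).$$

The wall is absorbing, so the value at $j=0$ is zero. We consider the two problems of [5].

- **(I) Smoluchowski equation.** The far boundary is reflecting, $u_{N+1}=u_N$, and $f=0$. The initial state is the unit impulse at $j=N/2+1$.
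- **(II) Einstein-Smoluchowski equation.** A far-field value $u_\infty\in[0,1]$ is imposed through the Dirichlet Laplacian and the source $f=u_\infty N^2e_N$. Initially $u_j=1$ for $j>N/2$, and $u_j=0$ otherwise.

In this section and Appendix C, implied constants depend only on $A_0,Z_0,\kappa$ and $T$.

**Theorem 2.** *Let $0<\varepsilon\le1/2$ and $n_\varepsilon=n+\log(1/\varepsilon)$. There are a decoder with $O(n^3n_\varepsilon^2)$ one- and two-qubit gates and a full circular ansatz on $O(\log n_\varepsilon)$ qubits with*

$$n_p=O\big(n^2n_\varepsilon\log^6n_\varepsilon\big)$$

*parameters for which the following holds. With probability at least $1-1/n_p$ over the random angles, the procedure of Section 2.3 solves both (I) and (II) with*

$$\varepsilon_{\rm tr}(t)\le\varepsilon,\qquad\varepsilon_{\rm norm}(t)\le\varepsilon\qquad\text{for all }t\in[0,T].$$

*The metric $J^TJ$ has condition number at most 4 on its range throughout.*

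We record some elementary bounds. There is a constant $\Phi>0$ such that $\varphi\le\Phi$ on $(0,1]$ and $|\varphi(z)|\le\Phi|z|^{-4}$ for complex $0<|z|\le2$. If $A_0\ne0$, then $\varphi(x)\le-A_0^2/(8x^4)$ for all sufficiently small $x>0$. If $A_0=0$, then $\varphi$ is entire.

The spectrum of $\mathcal H$ therefore lies in $[\Phi-\Omega,\Phi]$ with $\Omega=O(N^4)$. Its off-diagonal entries are nonnegative, so the comparison principle applies and gives

$$0\le u_j(t)\le\bar u:=e^{\Phi T}.$$

### 3.2 Decoder

Divide the grid into four quarters. Each has exactly one endpoint in $\{0,\frac12,1\}$. Divide each quarter into the single grid interval next to that endpoint and intervals of width $\delta=2^\nu/N$ at distance $\delta$ from it, for $0\le\nu\le n-3$. All intervals are open on the left and closed on the right.

Split each interval into $n_c$ equal *cells*, where $n_c$ is a power of two. An interval with fewer than $n_c$ points is split into single points. Let $\mathcal S$ be the space of vectors that are polynomials of degree less than $p$ on every cell. Then $\dim\mathcal S\le4nn_cp$.

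**Lemma 4.** *There is a constant $n_c$ such that, for all $n\ge3$, $p\ge1$ and $t\in[0,T]$, the solutions of (I) and (II) lie within $\bar u\,2^{-p}$ of $\mathcal S$ in the maximum norm.*

The proof is in Appendix C.

**Lemma 5.** *There is an isometry $Q:\mathbb R^d\to\mathbb R^N$ whose range contains $\mathcal S$, with $d=2^k=O(np)$ and $k\ge3$, that can be implemented with $O(nd^2)$ gates.*

*Proof.* Let $d$ be the least power of two with $d\ge(4nn_c+1)p$. If $d\ge N$, take $k=n$ and $Q=I$ instead.

Otherwise, let $\mathcal S_\nu\subset\mathbb R^{2^\nu}$ be spanned by the restrictions of vectors in $\mathcal S$ to aligned blocks of $2^\nu$ points. Each block lies inside a cell or is a union of cells. Blocks of the first kind together contribute dimension at most $p$, and the others at most $\dim\mathcal S$. Hence $\dim\mathcal S_\nu\le d$. Also $\mathcal S_{\nu+1}\subset\mathbb R^2\otimes\mathcal S_\nu$.

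Starting with $\mathcal S'_k=\mathbb R^d$, we can therefore choose $d$-dimensional spaces satisfying

$$\mathcal S_{\nu+1}\subset\mathcal S'_{\nu+1}\subset\mathbb R^2\otimes\mathcal S'_\nu .$$

Isometries $Q_\nu$ onto these spaces, with $Q_k=I$, obey $Q_{\nu+1}=(I_2\otimes Q_\nu)V_\nu$ for isometries $V_\nu:\mathbb R^d\to\mathbb R^{2d}$. Thus $Q=Q_n$ is a sequence of $n-k$ gates on $k+1$ qubits, each using one fresh qubit. Any unitary on $k+1$ qubits decomposes into $O(4^k)$ one- and two-qubit gates [19]. ∎

The decoder depends only on the integers $n$, $n_c$ and $p$. Its construction uses no values of the solution.

### 3.3 Trace and norm errors

We now prove Theorem 2.

*Size of the solution.* Let $z_j=\sin(2\pi(x_j-\frac14))$ for $x_j\in[\frac14,\frac34]$, and $z_j=0$ elsewhere. Entrywise, $\mathcal Hz\ge-(4\pi^2+256\Phi)z$. Since $u$ and $f$ are nonnegative,

$$\langle z,u(t)\rangle\ge e^{-(4\pi^2+256\Phi)t}\langle z,u(0)\rangle .$$

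We have $\|z\|=\sqrt N/2$. The initial overlap is at least $1/\sqrt2$ in (I) and at least $N/(8\sqrt2)$ in (II). So, for a constant $c_1>0$,

$$\|u(t)\|\ge c_1N^{-1/2}\ \text{ in (I)},\qquad\|u(t)\|\ge c_1N^{1/2}\ \text{ in (II)}. \tag{6}$$

*Galerkin error.* By Lemma 4, $\|(I-QQ^T)u\|\le\bar u\sqrt N2^{-p}$. The vector $e=Q^Tu-v$ satisfies $e(0)=0$ and

$$\dot e=Q^T\mathcal HQe+Q^T\mathcal H(I-QQ^T)u .$$

Since $Q^T\mathcal HQ\le\Phi$, Duhamel's formula gives $\|Qv-u\|=O(N^{9/2}2^{-p})$. We may therefore choose $p=9n+\log_2(1/\varepsilon)+O(1)$ so that

$$\|Qv-u\|\le\varepsilon\|u\|,\qquad\|\mathcal H(Qv-u)\|\le1 \tag{7}$$

on $[0,T]$. In particular, $\|v\|\ge\|u\|/2$.

*Length in (I).* Apply Lemma 3 to $Q^T\mathcal HQ$. By (6) and (7), we may take $1/\omega=O(\sqrt N)$. The length of $v/\|v\|$ is thus $O(n)$.

*Length in (II).* Here $\dot u=\mathcal He^{t\mathcal H}u(0)+e^{t\mathcal H}f$. By the spectral theorem, the first term has norm $O(\sqrt N(1+\min(\Omega,1/t)))$.

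For the second term, put $y_j=u_\infty j/(N+1)$, so that $f=-\Delta y$. Comparison gives, entrywise,

$$0\le e^{t\mathcal H}f\le e^{\Phi t}e^{t\Delta}f=-e^{\Phi t}\Delta e^{t\Delta}y .$$

Its norm is therefore $O(\sqrt N\min(N^2,1/t))$. Altogether, $\int_0^T\|\dot u\|dt=O(n\sqrt N)$.

By (7), $\|\dot v\|\le\|\dot u\|+1$. Together with (6), this bounds the length of $v/\|v\|$ by $\int_0^T\|\dot v\|/\|v\|\,dt=O(n)$.

*Parameter count.* Apply Corollary 1 with $\ell=O(n)$ and $d=O(nn_\varepsilon)$. It gives $\tilde u=Qv$ and the bound on the condition number, with

$$n_p=O(\ell dk^4\log^2(\ell d))=O(n^2n_\varepsilon\log^6n_\varepsilon).$$

The error bounds follow from (7), and the gate count from Lemma 5. ∎

## 4 Conclusion

The results give the following procedure for the colloidal problems of [5]:

- Fix a decoder for piecewise polynomials, graded towards the boundaries and the initial singularity.
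- Place a full circular ansatz on its small input register and draw the angles uniformly.
- Reach the initial state along a great circle.
- Evolve all angles by the usual least-squares equations.

At fixed accuracy, this uses $\tilde O(n^3)$ parameters on $2^n$ grid points. The asymmetric boundary conditions and the singular potential therefore do not require over-parameterization relative to the grid. The number of distinct circuits per time step, which is quadratic in $n_p$ [5], also becomes polynomial in $n$.

The guarantees have limits. The constants are large and do not predict the best depth on four qubits. As in [5], errors refer to the transformed variable $u$. We assume exact expectation values, and we do not remove the stability restriction on explicit time steps. We claim no advantage over classical computation, since the Galerkin system (3) is itself small. Shot noise, implicit time-stepping and higher spatial dimensions remain for future work.

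## Appendix A: Mixing of the full circular ansatz

**Lemma A1.** *For each fixed $\eta>0$ there is $\tau=O(k)$ such that a circuit $W$ of $\tau$ layers with random angles satisfies*

$$\big|(d-1)\,\mathbb E\langle\chi,W^TY_iW\psi\rangle^2-1\big|\le\eta$$

*for every $i$ and every orthonormal pair $\chi,\psi$.*

We compare the ansatz with random Pauli rotations, whose spectral gaps are studied in [20]. The comparison uses the argument behind the converse of the detectability lemma [21].

### A.1 Pauli rotations are short words

Pauli strings are taken up to sign. Call a string *odd* if it contains an odd number of factors $Y$, or equivalently if it is antisymmetric. Let $\mathbb T$ be the group of rotation layers, and put $\mathbb T_l=C^{-l}\mathbb TC^l$.

Starting from $Y_1,\dots,Y_k$, we allow three operations:

1. conjugating by $C^{\pm1}$;
2. exchanging $X$ and $Z$ on any set of qubits;
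3. multiplying two anticommuting strings.

The second operation is conjugation by an element of $\mathbb T$. For the third, $PP'=e^{\pi P/4}P'e^{-\pi P/4}$. By induction, if $P$ is obtained in $r$ rounds of operations, then each $e^{tP}$ is a product of at most $3^r$ elements of $\mathbb T_{-r},\dots,\mathbb T_r$.

Call a family of strings *short* if it is obtained in a number of rounds bounded by an absolute constant. We show that the family of all odd strings is short.

On bit strings,

$$Cx=(x_2+\dots+x_k,\ x_1+x_2,\ x_1+x_2+x_3,\ \dots,\ x_1+\dots+x_k).$$

Moreover, $CX^xZ^zC^{-1}=X^{Cx}Z^{C^{-T}z}$. Writing $P_j^-=C^{-1}Y_jC$ and $P_j^+=CY_jC^{-1}$, we obtain

$$\begin{aligned}
P_1^-&=X_1Y_2Z_3\cdots Z_k,\\
P_j^-&=Z_1\cdots Z_{j-1}Y_jX_{j+1}&&(2\le j<k),\\
P_j^+&=X_1Z_{j-1}Y_jX_{j+1}\cdots X_k&&(3\le j\le k).
\end{aligned}$$

Let $s(P)$ be the set of qubits on which $P$ is $X$ or $Z$. Put $Y_S=\prod_{i\in S}Y_i$, and write $\oplus$ for symmetric difference. Then $s(PP')=s(P)\oplus s(P')$, and $P$ anticommutes with $Y_S$ exactly when $|S\cap s(P)|$ is odd.

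*Step 1: odd $Y_S$ with $2\notin S$ are short.* The string $P_1^-Y_S$ arises from $P_1^-$ by exchanges and anticommutes with it. Their product is $Y_S$.

*Step 2: odd $Y_S$ with $1\in S$ are short.* For $j\ge3$, the string $CX_1Y_jC^{-1}$ is $P_{j-1}^-$ with $X$ and $Z$ exchanged. Likewise, $C^{-1}Z_1Y_2C$ is $P_3^+$ with $X$ and $Z$ exchanged. So $X_1Y_j$ is short for every $j\ge2$.

Let $E\subset\{2,\dots,k\}$ have even size, and put $S=E\oplus\{2\}$. Choose $i\in S$, taking $i=2$ if possible. By Step 1, the product $(X_1Y_i)(Y_1Y_{S\setminus\{i\}})=Z_1Y_S$ is short. Hence so is $(X_1Y_2)(Z_1Y_S)=Y_1Y_E$.

*Step 3: if $P$ is short and $s=s(P)\ne\emptyset$, so are all odd $P'$ with $s(P')=s$.* Outside $s$, the two strings differ by $Y_E$ with $|E|$ even. We remove this difference using strings from Step 2.

- If $1\in s$, multiply $P$ by $Y_1Y_E$.
- If $1\in E$, multiply $P$ by $Y_iY_E$ for some $i\in s$.
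- If $1\notin s\cup E$ and $E\neq\emptyset$, choose $j\in E$. Apply the preceding case to $\{1,j\}$ and then to $E\oplus\{1,j\}$.

Each product is of anticommuting strings. Exchanges on $s$ then give $P'$. We call such a set $s$ *good*.

*Step 4: if $s,s'$ are good and $s\oplus s'$ is neither empty nor the full set, then $s\oplus s'$ is good.* By Step 3, it suffices to find anticommuting odd strings with sets $s$ and $s'$. If the sets meet, an exchange at a common qubit toggles commutation. If they are disjoint, take $Z_sY_j$ and $Z_{s'}Y_i$, with $j\in s'$ and $i\notin s\cup s'$.

*Step 5: every string is a product of at most twelve short strings.* View strings as vectors in the symplectic space $\mathbb F_2^{2k}$. The space $\mathcal L_l=\{C^{-l}Y_SC^l\}_S$ is its own symplectic complement.

Suppose that $Y_a\in\mathcal L_{-1}\cap\mathcal L_0\cap\mathcal L_1$, where $a\ne0$ is an indicator vector. Commutation with $P_1^-$, $P_{k-1}^-$ and $P_k^+$ gives

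$$a_2=\sum_ia_i=a_{k-1}=a_1 .$$

Commutation with $P_j^-$ gives $a_{j+1}=a_1+\dots+a_{j-1}$ for $2\le j<k$. Therefore $a_1=a_2=1$.

If also $Y_a\in\mathcal L_2$, then $CY_aC^{-1}$ lies in the same triple intersection and equals $Y_{Ca}$. But $Ca\neq0$ and $(Ca)_2=a_1+a_2=0$, a contradiction. Thus $\mathcal L_{-1},\dots,\mathcal L_2$ intersect trivially, and so they span $\mathbb F_2^{2k}$.

By Step 2, each $Y_S$ is a product of at most three short strings: multiplying by $Y_1$ and $Y_2$ as needed makes $S$ odd and puts 1 in it. The claim follows.

*Step 6: all odd strings are short.* Let $P$ be odd with $s(P)\neq\emptyset$. By Step 5, $s(P)$ is the sum of at most twelve good sets, which we may take to be linearly independent.

At most one subfamily sums to the full set. It is not the whole family, since an odd string contains a $Y$. If such a subfamily exists, begin the sum with a member outside it. No partial sum is then empty or full, and Step 4 applies repeatedly.

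It remains to treat odd $Y_S$ with $1\notin S$. For $i\in S$, this is the product of $X_iY_1$ and $X_iY_1Y_S$. These are anticommuting odd strings with $s=\{i\}$, so they are short.

### A.2 Spectral gap

The $D=d(d-1)/2$ odd strings, once normalized, form an orthonormal basis of the antisymmetric matrices. Let $F$ be a symmetric traceless operator on this space, of Hilbert-Schmidt norm one. Orthogonal matrices act by $\rho(W)F=\mathrm{Ad}_WF\,\mathrm{Ad}_W^T$.

Suppose that every $e^{tP}$, with $P$ odd, moves $F$ by at most $\epsilon$. We claim that $\epsilon^2\ge3/7$.

For a string $P'\neq I$, a character sum shows that the number of odd strings anticommuting with it is $(D\pm d/2)/2$, with the minus sign when $P'$ is odd. Since $d\ge8$, this number is at least $3D/7$.

Conjugation by $P=e^{\pi P/2}$ negates the entry $F_{P'P''}$ exactly when $P$ anticommutes with $P'P''$. Averaging over $P$ shows that the off-diagonal part of $F$ has squared norm at most $7\epsilon^2/12$.

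Conjugation by $e^{\pi P/4}$ permutes the diagonal $y$ of $F$. It exchanges $P'$ and $PP'$ whenever $P$ and $P'$ anticommute. Averaging over $P$ gives

$$\frac1D\sum_{P',P''\text{ anticommuting}}(y_{P'}-y_{P''})^2\le\epsilon^2,$$

where the sum is over ordered pairs.

The anticommutation graph has degree $(D-d/2)/2$. Its adjacency matrix is $(\mathbf 1\mathbf 1^T-\mathcal W)/2$, where $\mathcal W$ is a principal submatrix of a Hadamard matrix of order $d^2$. Hence $\|\mathcal W\|\le d$. Since $y\perp\mathbf 1$, the left-hand side is at least

$$\Big(1-\frac{3d}{2D}\Big)\|y\|^2\ge\frac47\|y\|^2 .$$

Thus $1\le(\frac7{12}+\frac74)\epsilon^2$, which proves the claim.

Let $r$ be the constant number of rounds from Section A.1. Let $\Pi_l$ be the orthogonal projection obtained by averaging $\rho$ over $\mathbb T_l$, and write $\|\Pi_r\cdots\Pi_{-r}F\|^2=1-\zeta^2$.

The squared norms of the successive changes sum to $\zeta^2$. So $F$ lies within $\sqrt{2r+1}\,\zeta$ of the range of each of these projections. Every $e^{tP}$ then moves $F$ by at most $2\cdot3^r\sqrt{2r+1}\,\zeta$. By the claim, $\zeta$ is at least an absolute positive constant. Conjugation by powers of $C$ gives the same contraction for any $2r+1$ consecutive projections.

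A random circuit has the form $W=C^\tau t_{\tau-1}\cdots t_0$, with independent Haar-distributed $t_l\in\mathbb T_l$. For a suitable $\tau=O(k)$, the operator $\mathbb E\rho(W)$ therefore has norm at most $\eta/d^2$ on symmetric traceless operators.

Apply this to the traceless part of $|\Xi\rangle\langle\Xi|$, where $\Xi=\chi\psi^T-\psi\chi^T$. We have $\|\Xi\|_{\rm HS}^2=2$, $\|Y_i\|_{\rm HS}^2=d$ and $\langle G,\Xi\rangle=2\langle\chi,G\psi\rangle$ for antisymmetric $G$. The identity component contributes $d/(2D)=1/(d-1)$ to the required expectation. The remainder contributes at most $\eta/(2d)$. This proves Lemma A1. ∎

## Appendix B: Balanced circuits

### B.1 Proof of Lemma 1

Condition (5) is a restricted isometry property of the kind that Liu [22] proved for independent Pauli measurements. Our generators are dependent and are not Pauli strings, so we give a direct proof. It combines a scale-by-scale union bound [23], online learning of quantum states [24] and sequential symmetrization [25].

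Fix a small absolute constant $\eta$, and take $\tau$ from Lemma A1. Set aside the first $\tau$ layers. Group the remaining generators by qubit and by layer number modulo $\tau$. Each of the $k\tau$ groups is a sequence $G_1,\dots,G_M$ with $M\ge h/\tau-2$.

Successive members are separated by $\tau$ fresh layers. For every function $y(G)=\langle\chi,G\psi\rangle$ with $\chi,\psi$ orthonormal, Lemma A1 therefore gives

$$\big|(d-1)\,\mathbb E[y(G_j)^2\mid G_1,\dots,G_{j-1}]-1\big|\le\eta .$$

Put $\delta'=\delta/(k\tau)$ and $\Lambda=\log(M/\delta')$. We show that if $M\ge c_\eta dk^2\Lambda$, then with probability at least $1-\delta'$,

$$\Sigma:=\sum_jy(G_j)^2=(1+O(\eta))\frac M{d-1}\quad\text{for all }y. \tag{8}$$

Lemma 1 follows by summing (8) over the groups. The omitted layers contribute at most $k\tau$, which is at most $\eta K^2$ when $c'$ is large.

*A second sample.* Generate $G_j$ by drawing two independent candidates from its conditional distribution and choosing one with a fair coin. Call the other $G_j'$, and put $\Sigma'=\sum_jy(G_j')^2$. Given the whole sequence $(G_j)$, the $G'_j$ are independent and have those conditional distributions.

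*Prediction rules.* Put

$$\hat G=\begin{pmatrix}0&G\\G^T&0\end{pmatrix}.$$

Then $\|\hat G\|=1$ and $y(G)=\operatorname{tr}\varrho\hat G$, where $\varrho$ projects onto $(\chi,\psi)/\sqrt2$.

Fix $a>0$. Read the $2M$ candidates in the order drawn, keeping a symmetric matrix $S$ that starts at zero. At the current candidate, predict

$$\hat y=\operatorname{tr}(\hat Ge^S)/\operatorname{tr}e^S .$$

While $|\hat y-y|>a$, add $a\,\mathrm{sgn}(y-\hat y)\hat G$ to $S$ and predict again.

The potential $\log\operatorname{tr}e^S-\operatorname{tr}\varrho S$ is nonnegative and starts at $\log2d$. By the Golden-Thompson inequality and Hoeffding's lemma, each update lowers it by at least $a^2/2$. There are thus at most $2a^{-2}\log2d$ updates.

A *rule* is a list of update positions and signs. There are at most $(4M+1)^{2a^{-2}\log2d}$ such lists. For every $y$, one of them predicts all $2M$ values to within $a$. For a fixed rule, both predictions in round $j$ are determined before coin $j$ is tossed.

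*One threshold.* Fix $0<s\le1$, take $a=\eta s$, and fix a rule. Let $b_j$ and $b_j'$ indicate that its predictions at $G_j$ and $G_j'$ exceed $s$ in absolute value. The coin determines only the sign of $b_j-b_j'$, and $(b_j-b_j')^2\le b_j+b_j'$. Hence

$$\exp\Big(\pm\eta\sum_j(b_j-b_j')-\frac{\eta^2}2\sum_j(b_j+b_j')\Big)$$

has expectation at most one.

Apply Markov's inequality and a union bound over both signs, all rules, and the $O_\eta(k)$ thresholds $s=(1+\eta)^{-i}\ge\eta/(4\sqrt d)$. Outside an event of probability $\delta'/2$,

$$\Big|\sum_j(b_j-b_j')\Big|\le\frac\eta2\sum_j(b_j+b_j')+O_\eta(k\Lambda/s^2).$$

*Summing over thresholds.* Let $\mathcal N(s)$ count the $j$ with $|y(G_j)|>s$, and define $\mathcal N'(s)$ likewise. Round $s$ to a nearby threshold and use the rule that approximates $y$. For all $y$ and all $s\in[\eta/\sqrt d,1]$, this gives

$$\mathcal N(s)\le(1+O(\eta))\,\mathcal N'\big((1-O(\eta))s\big)+O_\eta(k\Lambda/s^2).$$

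The same holds with $\mathcal N$ and $\mathcal N'$ exchanged. Since $\Sigma=\int_0^12s\,\mathcal N(s)\,ds$, integration gives

$$|\Sigma-\Sigma'|\le O(\eta)(\Sigma+\Sigma')+\eta^2M/d+O_\eta(k^2\Lambda)\quad\text{for all }y. \tag{9}$$

*Removing the second sample.* Suppose that $(G_j)$ violates (8), where the constant in $O(\eta)$ is taken sufficiently large. Select a violating $y$ from a countable dense family. Conditionally on $(G_j)$, the sum $\Sigma'$ has independent terms in $[0,1]$.

By Chebyshev's inequality, $\Sigma'$ is within relative error $2\eta$ of $M/(d-1)$ with conditional probability at least $1/2$. In that case (9) fails. So (8) fails with probability at most $\delta'$. ∎

### B.2 Proof of Lemma 2

Change the angles by $\xi$, and put $V_j=e^{\xi_jG_j/2}\cdots e^{\xi_1G_1/2}$. The new generators are $G_j(\xi)=V_{j-1}^TG_jV_{j-1}$.

Since $\langle\psi,G_j\psi\rangle=0$, the upper bound in (5) holds for all pairs of unit vectors. The singular value decomposition then gives, for every matrix $\Xi$,

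$$\Big(\sum_j\langle G_j,\Xi\rangle^2\Big)^{1/2}\le1.1K\|\Xi\|_1 , \tag{10}$$

where $\|\cdot\|_1$ is the trace norm.

Put $\lambda=\lceil\log_2q\rceil$ and $r=1/(30K\lambda)$. Let $\Gamma\le\sqrt q$ be the supremum of $(\sum_j\langle\chi,G_j(\xi)\psi\rangle^2)^{1/2}$ over unit vectors $\chi,\psi$ and $\|\xi\|\le r$.

For an interval $\mathcal I=(a,b]$ of indices, let $\xi_{\mathcal I}$ be $\xi$ with all other entries set to zero. The derivative of $V_q(t\xi_{\mathcal I})$ has operator norm

$$\tfrac12\Big\|\sum_{j\in\mathcal I}\xi_jG_j(t\xi_{\mathcal I})\Big\|\le\tfrac12\Gamma\|\xi_{\mathcal I}\| .$$

Therefore $\|V_bV_a^T-I\|\le\frac12\Gamma\|\xi_{\mathcal I}\|$. The matrices $\Xi_j=V_j\chi\psi^TV_j^T$ consequently satisfy

$$\|\Xi_b-\Xi_a\|_1\le\Gamma\|\xi_{\mathcal I}\| .$$

Now $\langle\chi,G_j(\xi)\psi\rangle=\langle G_j,\Xi_{j-1}\rangle$. As in the Rademacher-Menshov inequality, use the binary expansion of $j-1$ to write $\Xi_{j-1}-\Xi_0$ as a sum of increments over dyadic intervals. There is at most one interval of each of $\lambda$ lengths.

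The intervals of a given length are disjoint. Applying (10) to each increment and summing the squares bounds the contribution of that length by $1.1K\Gamma\|\xi\|$. Hence

$$\Big(\sum_j\langle\chi,(G_j(\xi)-G_j)\psi\rangle^2\Big)^{1/2}\le1.1K\lambda r\,\Gamma\le0.04\,\Gamma . \tag{11}$$

It follows that $\Gamma\le1.1K+0.04\Gamma$, so $\Gamma\le1.15K$. The right-hand side of (11) is then less than $0.1K$, which proves the lemma. ∎

## Appendix C: Piecewise-polynomial approximation

We prove Lemma 4. Let $\mathcal I$ be one of the graded intervals, of width $\delta$. If it has at most $n_cp$ points, then every vector is a polynomial of degree less than $p$ on each of its cells. We may therefore assume that $\delta N>n_cp$, and we take $n_c\ge64$. The interval is then at distance at least $\delta$ from $\{0,\frac12,1\}$.

*Intervals near the wall.* Suppose that $A_0\ne0$, $\mathcal I=(\delta,2\delta]$ and $\delta<c_0/p$, where $c_0$ is a small constant. On $(0,4\delta]$ we have $\varphi\le-\sigma^2$, with $\sigma=|A_0|/(46\delta^2)$.

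The vector $\bar u(1+\sigma/N)^{j-4\delta N}$ is a stationary supersolution there. It dominates the initial and boundary values. On $\mathcal I$, therefore,

$$0\le u\le\bar u(1+\sigma/N)^{-2\delta N}\le\bar u\,2^{-2\delta\min(\sigma,N)}\le\bar u\,2^{-p},$$

provided $c_0\le|A_0|/46$. The zero polynomial suffices on these intervals.

*The potential on the other intervals.* For $0\le r\le p$, let $\mathcal I_r$ be the closed neighbourhood of $\mathcal I$ of radius $\delta(1-r/p)/2$. The initial state is constant on $\mathcal I_0$.

On the complex $\delta/4$-neighbourhood of $\mathcal I_0$, we have $|\varphi|=O(1)$, except in the first quarter when $A_0\ne0$. In that case $|\varphi|=O(\delta^{-4})$ and $\delta\ge c_0/p$. In all cases, Cauchy's estimate gives

$$|\varphi^{(i)}|\le M_0(p/\delta)^2\,i!\,(4/\delta)^i\quad\text{on }\mathcal I_0, \tag{12}$$

with a constant $M_0$ independent of $n$, $p$ and $n_c$.

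*A gradient estimate.* We use Brandt's reflection method [26]. Write $\Delta x=1/N$, and let

$$\nabla w(x)=\frac{w(x+\Delta x/2)-w(x-\Delta x/2)}{\Delta x}.$$

This operator maps between staggered grids, and $\nabla^2=\Delta$.

Let $x$ be a midpoint of the grid of $w$, and let $\varrho\ge3\Delta x/2$ be an odd multiple of $\Delta x/2$. On $[x-\varrho,x+\varrho]\times[0,T]$, suppose that $w$ is initially constant, that $|w|\le a$, and that $|\dot w-\Delta w|\le a'$ at interior points. Then

$$|\nabla w(x,t)|\le a/\varrho+a'\varrho . \tag{13}$$

To see this, compare the odd part $\frac12(w(x+y)-w(x-y))$ with the odd function

$$\beta(y)=ay/\varrho+a'y(\varrho-|y|).$$

At positive grid points, $\Delta\beta\le-a'$. Also $\beta\ge0$ on $(0,\varrho]$ and $\beta(\varrho)=a$. The comparison principle for odd grid functions bounds the absolute value of the odd part by $\beta$ on $(0,\varrho]$. Taking $y=\Delta x/2$ gives (13).

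*Higher differences.* Let $a_r$ be the supremum of $|\nabla^ru|$ on $\mathcal I_r\times[0,T]$, so that $a_0\le\bar u$. The function $w=\nabla^ru$ satisfies $\dot w-\Delta w=\nabla^r(\varphi u)$.

In the discrete Leibniz formula, the term with $i$ differences on $\varphi$ averages $\nabla^{r-i}u$ over points within distance $i\Delta x/2$. For a point of $\mathcal I_r$, these lie in $\mathcal I_{r-i}$. Using (12) and $\binom rii!\le p^i$, we obtain

$$|\nabla^r(\varphi u)|\le M_0(p/\delta)^2\sum_{i=0}^r(4p/\delta)^ia_{r-i}\quad\text{on }\mathcal I_r .$$

Since $\delta/p>64\Delta x$, we can apply (13) at each point of $\mathcal I_{r+1}$ with some $\varrho\in[\delta/(8p),\delta/(4p)]$. This gives

$$a_{r+1}\le\frac p\delta\Big(8a_r+\frac{M_0}4\sum_{i=0}^r(4p/\delta)^ia_{r-i}\Big).$$

By induction, $a_r\le\bar u(M_1p/\delta)^r$ for $r\le p$, where $M_1=8+M_0/2$.

*Interpolation.* On each cell, interpolate $u(t)$ at the first $p$ points. By the discrete Taylor formula, the error on the cell is at most

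$$\frac{a_p(\delta/n_c)^p}{p!}\le\bar u\Big(\frac{eM_1}{n_c}\Big)^p .$$

Any power of two $n_c\ge\max(64,2eM_1)$ makes this at most $\bar u\,2^{-p}$. ∎
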